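\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{\textbf{Free loop spaces and cancellation of exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the homotopy rigidity problem for the free loop functor on spaces of finite type: does $LX\simeq LY$ imply $X\simeq Y$? For simply connected spaces we prove that the answer is yes rationally, and that it is no at every prime. For nilpotent spaces with finitely many non-zero homotopy groups we prove that the answer is yes at every odd prime, and that it is no integrally. In this $p$-local theorem the circle may be replaced by any finite product of finite connected suspensions and closed orientable surfaces. At the prime $2$ we obtain it for the circle, provided the top homotopy group lies in a degree not exceeding the exponent of some Mersenne prime. The rational theorem comes from showing that a minimal Sullivan algebra is determined by its de Rham algebra, even when the form degree and the de Rham differential are forgotten. The $p$-local theorem comes from an $\ell$-adic count of retractions.
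\end{abstract}

\section*{Introduction}

This paper is about recovering a space $X$ from the homotopy type of its free loop space $LX=\Map(S^{1},X)$. We are given neither the circle action, nor the evaluation map, nor the subspace of constant loops. The based loop space certainly does not determine $X$. On the other hand $X$ is a retract of $LX$, and the problem is to single out this retract among all the others.

Following Grbi\'c and Wu \cite{gw}, a functor $F$ is called \emph{homotopy rigid} on a class of spaces if $FX\simeq FY$ implies $X\simeq Y$ within that class. Rigidity of several classical functors is proved in \cite{gw,hw} for $p$-local $H$-spaces or co-$H$-spaces, by means of unique decomposition theorems that go back to Wilkerson \cite{wi} (see also \cite{fp}). Unique decomposition into products is now known for rational spaces as well \cite{uf}. Such theorems bear on the free loop functor when $LX$ splits as $X\times\Omega X$, as it does for an $H$-space. In general there is no such splitting, and the positive results below assume none. The first of them places no condition on the spaces besides simple connectivity and finite type.

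\begin{thm}\label{ti1}
Let $X$ and $Y$ be simply connected spaces of finite rational type. If $LX$ and $LY$ have the same rational homotopy type, then so do $X$ and $Y$.
\end{thm}

For a connected finite complex $K$, write $X^{K}$ for the component of the constant maps in $\Map(K,X)$. Our second result cancels the exponent $K$.

\begin{thm}\label{ti2}
Let $X$ and $Y$ be connected nilpotent $p$-local spaces of finite type over $\Z_{(p)}$, with no homotopy above degree $d$. Assume one of the following.
\begin{enumerate}
\item The prime $p$ is odd, and $K$ is a finite product of finite connected suspensions and closed orientable surfaces.
\item We have $p=2$ and $K=S^{1}$, and $2^{n}-1$ is prime for some $n\geq d$.
\end{enumerate}
If $X^{K}\simeq Y^{K}$, then $X\simeq Y$.
\end{thm}

Since $2^{136279841}-1$ is prime \cite{gi}, we obtain the following consequence.

\begin{cor}\label{ci}
Let $X$ and $Y$ be simply connected spaces of finite type with $LX\simeq LY$, and suppose that $\pi_{i}X=0$ for $i>d$. Then $X_{(p)}\simeq Y_{(p)}$ for every odd prime $p$. If $d\leq 136279841$ this holds for $p=2$ too, so that $X$ and $Y$ are in the same genus.
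\end{cor}

The restriction at the prime $2$ comes from the method, and we have not been able to remove it. It would disappear if there were infinitely many Mersenne primes. In contrast, the localization and the existence of a bound $d$ are both necessary.

\begin{thm}\label{ti3}
\begin{enumerate}
\item For every prime $p$ there are simply connected infinite loop spaces $X\not\simeq Y$, all of whose homotopy groups are finite $p$-groups, such that $LX\simeq LY$.
\item There are simply connected infinite loop spaces $X\not\simeq Y$ of finite type, each with three non-zero homotopy groups, such that $LX\simeq LY$.
\end{enumerate}
\end{thm}

Thus, on simply connected spaces of finite type, $L$ is homotopy rigid over $\Q$ and is not homotopy rigid over any proper subring of $\Q$.

Let us describe the proofs. Rationally, $LX$ is modelled by the de Rham algebra of the minimal model of $X$ \cite{vs}, and this algebra is graded by form degree. An equivalence $LX\simeq LY$ therefore yields two gradings on a single algebra. We show that they commute after conjugation by an automorphism. The models of $X$ and $Y$ then become symmetric algebras on two modules over a common base, and the problem becomes linear. Some care is needed in passing to the limit over degrees, because a surjection of algebraic groups over $\Q$ need not be surjective on rational points. We avoid this difficulty by conjugating only by unipotent elements.

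At a prime $p$ these gradings are not available. Instead we fix a space $A$ and count, on homotopy groups modulo $p$, the ways of exhibiting $A$ as a retract of $X^{K^{b}}$. For $b\geq 1$ this number depends only on $X^{K}$. For a suitable prime $\ell\neq p$, we show that its value at $b=0$ is the $\ell$-adic limit of its values at the powers of $\ell$. The idea of cancelling by counting morphisms is due to Lov\'asz \cite{lo}, and cancellation of exponents for finite ordered sets is a theorem of McKenzie \cite{mc}. The idea of extrapolating $\ell$-adically in the number of free loops appears in the work of Yanovski \cite{ya}, following Lurie, on the homotopy cardinality of $\pi$-finite $p$-spaces. The first example in Theorem \ref{ti3} is an Eilenberg swindle. The second adapts the non-cancellation phenomenon of Hilton and Roitberg \cite{hr}.

\bigskip

\textbf{Notations:} Spaces have the homotopy type of CW complexes, and $\simeq$ denotes homotopy equivalence. An equivalence between connected pointed spaces can always be chosen pointed. We refer to \cite{fht} for rational homotopy theory and to \cite{hmr} for localization.

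The letter $k$ denotes a field of characteristic zero, and \emph{cdga} means commutative differential graded $k$-algebra. Gradings are cohomological, with $N[1]^{i}=N^{i+1}$. A graded vector space is \emph{of finite type} if it is finite dimensional in each degree. Morphisms and isomorphisms of cdgas and of dg modules are always strict ones.

\section{De Rham algebras and weight gradings}

Let $A=(\Lambda V,d)$ be a minimal Sullivan algebra, with $V=V^{\geq 2}$ of finite type. Let $\Omega^{1}_{A}$ be its dg module of K\"ahler differentials, and put
$$DR(A):=\Sym_{A}(\Omega^{1}_{A}[1])=(\Lambda(V\oplus V[1]),d).$$
Explicitly, let $\beta$ be the derivation of degree $-1$ that sends $v\in V$ to its copy $\bar v\in V[1]$ and kills $V[1]$. Then $d\bar v=-\beta(dv)$. The cdga $DR(A)$ is again a minimal Sullivan algebra of finite type, with generators in degrees $\geq 1$. We do not regard $\beta$ as part of its structure.

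\begin{df}\label{d1}
A \emph{weight grading} of a cdga $M$ is a decomposition $M=\oplus_{a\in\Z}M_{a}$ into subcomplexes, with $M_{a}M_{a'}\subset M_{a+a'}$. Equivalently, it is an action of the multiplicative group on $M$. Two weight gradings \emph{commute} if the two actions do.
\end{df}

The \emph{form degree} is the weight grading of $DR(A)$ that gives $V$ weight $0$ and $V[1]$ weight $1$.

We need the following form of the conjugacy theorem for split tori. \emph{Let $G$ be a connected linear algebraic group over $k$, and let $G^{+}\subset G(k)$ be the normal subgroup generated by the unipotent elements. Then any two maximal split tori of $G$ are conjugate under $G^{+}$.} Indeed, every torus lies in a Levi subgroup, and Levi subgroups are conjugate under the $k$-points of the unipotent radical \cite{mo}. So we may assume that $G$ is reductive. The maximal split tori are then conjugate under $G(k)$ by \cite[4.21]{bt}. Let $Z$ be the centralizer of one of them. The corresponding big cell $U^{-}ZU$ is open in $G$, and its set of $k$-points $U^{-}(k)Z(k)U(k)$ is Zariski dense. This set therefore generates $G(k)$. Hence $G(k)=G^{+}Z(k)$, which proves the assertion.

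\begin{prop}\label{p1}
Let $M$ be a minimal Sullivan algebra of finite type, with two weight gradings $\lambda$ and $\mu$. There is an automorphism $g$ of $M$ such that $\lambda$ and $g\mu g^{-1}$ commute.
\end{prop}

\textit{Proof:} Let $M(m)$ be the subalgebra generated by the elements of degree $\leq m$. By minimality it is a sub-cdga. It is preserved by all automorphisms, and $\Aut(M(m))$ is a linear algebraic group. The images of the morphisms $\Aut(M(j))\to\Aut(M(m))$, for $j\geq m$, form a decreasing sequence of closed subgroups. Let $\Gamma_{m}$ be its eventual value. The morphisms of algebraic groups $\Gamma_{m+1}\to\Gamma_{m}$ are surjective, and the two gradings define cocharacters $\lambda_{m}$ and $\mu_{m}$ of $\Gamma_{m}$.

Every unipotent element of $\Gamma_{m}(k)$ lifts to a unipotent element of $\Gamma_{m+1}(k)$. To see this, lift its logarithm along the surjection of Lie algebras, take the nilpotent part of the lift, and exponentiate. By iteration, every unipotent element of $\Gamma_{m}(k)$ extends to an automorphism of $M$.

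Suppose that $\lambda_{m}$ and $\mu_{m}$ commute, as they do for $m=0$. Their images generate a split torus $S\subset\Gamma_{m}$. Let $G$ be the identity component of the inverse image of $S$ in $\Gamma_{m+1}$. Each of $\lambda_{m+1}$ and $\mu_{m+1}$ takes values in a maximal split torus of $G$. So there is an $h\in G^{+}$ such that $\lambda_{m+1}$ and $h\mu_{m+1}h^{-1}$ commute. Unipotent elements of $G$ have trivial image in the torus $S$, so $h$ is the identity on $M(m)$. By the previous paragraph $h$ extends to an automorphism $g_{m}$ of $M$. We replace $\mu$ by $g_{m}\mu g_{m}^{-1}$ and continue.

On each $M(m)$ the sequence $g_{j}\cdots g_{1}g_{0}$ is eventually constant. Its limit is the required automorphism.
\hfill $\Box$ \\

Next let $C$ be a cdga in degrees $\geq 0$, of finite type, with $C^{0}=k$. We call a dg $C$-module \emph{minimal} if it has the form $N=C\otimes U$, with $U$ bounded below and of finite type, and if $dN\subset C^{>0}N$. The submodule generated by the elements of degree $\leq m$ is $\tau_{m}N=C\otimes U^{\leq m}$. It is stable under $d$. The construction $\tau_{m}$ is an additive functor, and $\tau_{m-1}(N[1])=(\tau_{m}N)[1]$.

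\begin{prop}\label{p2}
Let $E$, $F$, $H$ and $T$ be minimal dg $C$-modules such that
$$F\oplus H\cong T\oplus E[1],\qquad E\oplus H\cong T\oplus F[1].$$
Then $E\cong F$.
\end{prop}

\textit{Proof:} Finitely generated minimal modules have finite dimensional endomorphism algebras. Their direct summands are again minimal, because finitely generated graded projective $C$-modules are free. So the Krull--Schmidt theorem holds for them, and such a module is determined by its class in the free abelian group on the isomorphism classes of indecomposables. The functors $[1]$ and $\tau_{m-1}$ act on this group, and $[1]$ permutes its basis.

Fix $m$ and put $x=[\tau_{m}E]-[\tau_{m}F]$. Applying $\tau_{m-1}$ to the two isomorphisms and subtracting gives
$$x[1]=-\tau_{m-1}x.$$
Suppose that $x\neq 0$. Let $j$ be the least degree in which one of the indecomposables occurring in $x$ is non-zero. Then some indecomposable occurring in $x[1]$ is non-zero in degree $j-1$. But all those occurring in $\tau_{m-1}x$ vanish in that degree. This contradiction shows that $\tau_{m}E\cong\tau_{m}F$ for every $m$.

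It remains to choose these isomorphisms compatibly. Let
$$\mathcal{E}_{m}\subset\End(\tau_{m}E),\qquad \mathcal{H}_{m}\subset\Hom(\tau_{m}E,\tau_{m}F)$$
be the images of $\End(\tau_{j}E)$ and $\Hom(\tau_{j}E,\tau_{j}F)$ for large $j$. These images stabilize, since the spaces are finite dimensional. Take $j$ large enough for both $m$ and $m+1$, and choose an isomorphism $f:\tau_{j}E\to\tau_{j}F$. Denoting its restrictions also by $f$, we have $\mathcal{H}_{m}=f\mathcal{E}_{m}$ and $\mathcal{H}_{m+1}=f\mathcal{E}_{m+1}$. The isomorphisms in $\mathcal{H}_{m}$ are the $fu$ with $u$ a unit of $\mathcal{E}_{m}$. Units lift along the surjection of finite dimensional algebras $\mathcal{E}_{m+1}\to\mathcal{E}_{m}$. Thus $\mathcal{H}_{m}$ contains isomorphisms, and each of them extends to an isomorphism in $\mathcal{H}_{m+1}$. Taking the union over $m$ gives $E\cong F$.
\hfill $\Box$

\section{Retractions of mapping spaces}

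Fix a prime $p$ and an integer $d\geq 1$. Let $\mathcal{P}$ be the class of connected pointed nilpotent $p$-local spaces, of finite type over $\Z_{(p)}$, with $\pi_{i}=0$ for $i>d$.

Let $X\in\mathcal{P}$ and let $K$ be a connected finite complex. The space $X^{K}$, pointed by the constant map at the base point, is again in $\mathcal{P}$ \cite[Chapter II]{hmr}. Any map $K\to K'$ induces a pointed map $X^{K'}\to X^{K}$, and freely homotopic maps induce the same pointed homotopy class. We also have $(X^{K})^{K'}=X^{K\times K'}$.

To $W\in\mathcal{P}$ we attach the finite dimensional $\F_{p}$-vector space
$$\Phi(W):=\bigoplus_{i=1}^{d}\pi_{i}(W)^{ab}\otimes\F_{p}.$$
A pointed self-map of $W$ that induces the identity on $\Phi(W)$ is an equivalence. Indeed, by Nakayama's lemma it is surjective on each $\pi_{i}(W)^{ab}$, and hence on the lower central quotients of $\pi_{1}(W)$. All of these are finitely generated $\Z_{(p)}$-modules, so it is bijective on them.

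\begin{df}\label{d2}
For $A,W\in\mathcal{P}$, let $\Ret(A,W)$ be the set of pairs of linear maps
$$\sigma:\Phi(A)\longrightarrow\Phi(W),\qquad \rho:\Phi(W)\longrightarrow\Phi(A),$$
each induced by some pointed map, such that $\rho\sigma=\mathrm{id}$. The cardinality of this finite set is denoted by $\nu(A,W)$.
\end{df}

\begin{df}\label{d3}
Let $\ell\neq p$ be a prime. A connected finite complex $K$ is \emph{$\ell$-admissible} if it has self-maps $\alpha_{1},\dots,\alpha_{u}$, commuting up to homotopy, with the following property. For $0<j<d$, all their eigenvalues on $H^{j}(K;\overline{\F}_{p})$ are $\ell$-th roots of unity, and $(1,\dots,1)$ is not a joint eigenvalue.
\end{df}

The aim of this section is the following statement, which we prove in four steps.

\begin{prop}\label{p3}
Let $K$ be $\ell$-admissible and let $A,X\in\mathcal{P}$. Put $\nu_{b}=\nu(A,X^{K^{b}})$ for $b\geq 0$. Then, in $\Z_{\ell}$,
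$$\lim_{a\to\infty}\nu_{\ell^{a}}=\nu_{0}=\nu(A,X).$$
\end{prop}

\textbf{First step:} Let $J$ be a connected finite complex, let $W\in\mathcal{P}$, and let $P$ be a formal integral linear combination of self-maps of $J$. We show that \emph{if $P$ acts nilpotently on $H^{j}(J;\F_{p})$ for $0\leq j<d$, then it acts nilpotently on $\Phi(W^{J})$.}

Call a finitely generated $\Z_{(p)}$-module $N$ with an action of $P$ \emph{small} if $P$ is nilpotent on $N/pN$. This property passes to quotients and extensions, and to submodules by the Artin--Rees lemma. Since $H^{j}(J;\Z_{(p)})/p$ embeds in $H^{j}(J;\F_{p})$, the module $H^{j}(J;\pi)$ is small for $j<d$ and $\pi=\Z_{(p)}$ or $\Z/p$.

Refine the Postnikov tower of $W$ to a finite tower of principal fibrations $W_{t}\to W_{t-1}$ with fibres $K(\pi,q)$, where $1\leq q\leq d$ and $\pi$ is $\Z_{(p)}$ or $\Z/p$. For $i\geq 1$, the kernel of $\pi_{i}(W_{t}^{J})\to\pi_{i}(W_{t-1}^{J})$ is a quotient of $H^{q-i}(J;\pi)$, naturally in $J$. Filter $\pi_{i}(W^{J})$ by the kernels of its maps to the groups $\pi_{i}(W_{t}^{J})$. This finite filtration is stable under the self-maps of $J$. Its successive quotients are $p$-local subquotients of modules $H^{j}(J;\pi)$ with $j<d$, so they are small. The image filtration shows that $\pi_{i}(W^{J})^{ab}$ is small, as required. \\

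\textbf{Second step:} Fix $b\geq 1$ and put $U=\Phi(X^{K^{b}})$. We construct an action of an $\ell$-group on $U$.

Choose a point of $K$. For $1\leq i\leq b$, let $e_{i}$ be the idempotent of $U$ induced by the self-map of $K^{b}$ that replaces the $i$-th coordinate by this point. Let $\alpha_{s,i}$ be the endomorphism induced by $\alpha_{s}$ acting on the $i$-th coordinate. Any two constant self-maps of $K$ are homotopic, so
$$\alpha_{s,i}\,e_{i}=e_{i}\,\alpha_{s,i}=e_{i},$$
and all these endomorphisms commute with one another.

Apply the first step with $J$ the $i$-th factor of $K^{b}$ and $W=X^{K^{b-1}}$. By admissibility, the operators
$$\alpha_{s,i}^{\ell}-1\qquad\text{and}\qquad (1-e_{i})\prod_{s=1}^{u}\bigl(1+\alpha_{s,i}+\dots+\alpha_{s,i}^{\ell-1}\bigr)$$
are nilpotent on $U$. Let $q$ be a power of $p$ with $q\geq\dim U$, and put $g_{s,i}=\alpha_{s,i}^{q}$. Taking $q$-th powers, in characteristic $p$, gives
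$$g_{s,i}^{\ell}=1,\qquad (1-e_{i})\prod_{s=1}^{u}\bigl(1+g_{s,i}+\dots+g_{s,i}^{\ell-1}\bigr)=0.$$
So $g_{1,i},\dots,g_{u,i}$ define an action of $G_{i}=(\Z/\ell)^{u}$ on $U$. The second relation, together with $g_{s,i}e_{i}=e_{i}$, says that the averaging projector of $G_{i}$ is $e_{i}$. We obtain an action of $G=G_{1}\times\dots\times G_{b}$ on $U$, in which every element is induced by a pointed self-map of $X^{K^{b}}$.

Decompose $U\otimes\overline{\F}_{p}$ into eigenspaces $U_{\chi}$, indexed by the characters $\chi=(\chi_{1},\dots,\chi_{b})$ of $G$. The \emph{support} of $\chi$ is the set of $i$ with $\chi_{i}\neq 1$. On $U_{\chi}$, the idempotent $e_{i}$ is $0$ if $i$ is in the support of $\chi$, and $1$ otherwise.

If $S\subset\{1,\dots,b\}$ has at least $d$ elements, the K\"unneth formula shows that $\prod_{i\in S}(1-e_{i})$, seen as a combination of self-maps of $K^{b}$, vanishes on $H^{j}(K^{b};\F_{p})$ for $j<d$. By the first step it is nilpotent on $U$. Being idempotent, it is zero. Hence \emph{every $\chi$ with $U_{\chi}\neq 0$ has support of cardinality less than $d$.} \\

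\textbf{Third step:} Define the \emph{support} of $(\sigma,\rho)\in\Ret(A,X^{K^{b}})$ to be the set of $i$ such that $e_{i}\sigma\neq\sigma$ or $\rho e_{i}\neq\rho$. Let $c_{b}$ be the number of pairs whose support is all of $\{1,\dots,b\}$, and put $c_{0}=\nu_{0}$. We show that
\begin{equation}\label{e1}
v_{\ell}(c_{b})\geq b/d,
\end{equation}
where $v_{\ell}$ is the $\ell$-adic valuation.

The group $G$ acts on $\Ret(A,X^{K^{b}})$ by $g(\sigma,\rho)=(g\sigma,\rho g^{-1})$, and it preserves supports. Given a pair $(\sigma,\rho)$, let $\Sigma$ be the set of characters $\chi$ such that $\sigma$ has a non-zero component in $U_{\chi}$ or $\rho$ is non-zero on $U_{\chi}$. The stabilizer of the pair is the common kernel of the elements of $\Sigma$. The cardinality of its orbit is therefore the order of the group of characters generated by $\Sigma$.

The support of the pair is the union of the supports of the elements of $\Sigma$. Suppose that this union has $b$ elements. By the second step, we can then choose successively at least $b/d$ elements of $\Sigma$, each having in its support an index that lies in the support of none of the earlier ones. These characters are linearly independent over $\F_{\ell}$. So the cardinality of the orbit is a power of $\ell$ with exponent at least $b/d$. Summing over the orbits gives (\ref{e1}). \\

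\textbf{Fourth and last step:} For $S\subset\{1,\dots,b\}$, the projection $K^{b}\to K^{S}$ and the inclusion $K^{S}\to K^{b}$ induce maps
$$\iota:\Phi(X^{K^{S}})\longrightarrow U,\qquad r:U\longrightarrow\Phi(X^{K^{S}}).$$
They satisfy $r\iota=\mathrm{id}$ and $\iota r=\prod_{i\notin S}e_{i}$, and they commute with $e_{i}$ for $i\in S$. It follows that $(\sigma,\rho)\mapsto(\iota\sigma,\rho r)$ is a support-preserving bijection from $\Ret(A,X^{K^{S}})$ onto the set of pairs in $\Ret(A,X^{K^{b}})$ with support contained in $S$. Its inverse is $(\sigma,\rho)\mapsto(r\sigma,\rho\iota)$. Sorting the pairs by support, we find
$$\nu_{b}=\sum_{j=0}^{b}\binom{b}{j}c_{j}.$$
For $b=\ell^{a}$ and $1\leq j\leq b$, the identity $j\binom{b}{j}=b\binom{b-1}{j-1}$ and (\ref{e1}) give
$$v_{\ell}\Bigl(\binom{b}{j}c_{j}\Bigr)\geq a-v_{\ell}(j)+j/d.$$
The quantity $j/d-v_{\ell}(j)$ is bounded below independently of $j$. So $v_{\ell}(\nu_{\ell^{a}}-\nu_{0})$ tends to infinity with $a$, and Proposition \ref{p3} is proved.
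\hfill $\Box$

\section{The rigidity theorems and two counterexamples}

We begin with the algebraic form of Theorem \ref{ti1}.

\begin{thm}\label{t1}
Let $A$ and $B$ be minimal Sullivan algebras of finite type over $k$, with generators in degrees $\geq 2$. If the cdgas $DR(A)$ and $DR(B)$ are quasi-isomorphic, then $A\cong B$.
\end{thm}

\textit{Proof:} Quasi-isomorphic minimal Sullivan algebras are isomorphic, so we identify $DR(A)$ and $DR(B)$ with a single cdga $M$. By Proposition \ref{p1}, the identification can be chosen so that the two form degrees commute. Then $M=\oplus_{a,b\geq 0}M_{a,b}$, with
$$M_{0,*}=A,\qquad M_{1,*}=\Omega^{1}_{A}[1],\qquad M_{*,0}=B,\qquad M_{*,1}=\Omega^{1}_{B}[1].$$
For either form degree, the indecomposables of $M$ have weights $0$ and $1$ only. Choosing a bihomogeneous complement to the decomposables, we may write
$$M=\Lambda(U_{0,0}\oplus U_{0,1}\oplus U_{1,0}\oplus U_{1,1}).$$
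Put $C=M_{0,0}=\Lambda U_{0,0}$, and consider the minimal dg $C$-modules
$$E=M_{0,1}=C\otimes U_{0,1},\qquad F=M_{1,0}=C\otimes U_{1,0},\qquad H=M_{1,1}/EF=C\otimes U_{1,1}.$$
As cdgas, $A=\Sym_{C}(E)$ and $B=\Sym_{C}(F)$.

We compute the base change of $\Omega^{1}_{A}[1]$ along the augmentation $A\to C$ in two ways. From the bigrading, it is
$$M_{1,*}/EM_{1,*}=F\oplus H.$$
On the other hand, a derivation from $\Sym_{C}(E)$ to a $C$-module amounts to a derivation on $C$ together with a $C$-linear map on $E$. Hence $\Omega^{1}_{A}\otimes_{A}C\cong\Omega^{1}_{C}\oplus E$. Doing the same for $B$, we obtain
$$F\oplus H\cong\Omega^{1}_{C}[1]\oplus E[1],\qquad E\oplus H\cong\Omega^{1}_{C}[1]\oplus F[1].$$
The module $\Omega^{1}_{C}[1]$ is minimal, because the differential of $C$ is decomposable. Proposition \ref{p2} gives $E\cong F$, and therefore $A\cong B$.
\hfill $\Box$ \\

If $A$ is the minimal model of a simply connected space $X$ of finite rational type, then $DR(A)$ is the minimal model of $LX$ \cite{vs}. So Theorem \ref{ti1} follows from the case $k=\Q$. We turn to the $p$-local statement.

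\begin{thm}\label{t2}
Let $X,Y\in\mathcal{P}$, and let $K$ be $\ell$-admissible for some prime $\ell\neq p$. If $X^{K}\simeq Y^{K}$, then $X\simeq Y$.
\end{thm}

\textit{Proof:} For $b\geq 1$ we have $X^{K^{b}}=(X^{K})^{K^{b-1}}\simeq Y^{K^{b}}$. Proposition \ref{p3} then gives $\nu(A,X)=\nu(A,Y)$ for every $A\in\mathcal{P}$.

Take $A=X$. Since $\Ret(X,X)$ is not empty, there are pointed maps $s:X\to Y$ and $t:Y\to X$ with $\Phi(ts)=\mathrm{id}$. Taking $A=Y$ shows in the same way that $\dim\Phi(Y)\leq\dim\Phi(X)$. So $\Phi(s)$ and $\Phi(t)$ are mutually inverse. Thus both $ts$ and $st$ are equivalences, and so is $s$.
\hfill $\Box$ \\

\textit{Proof of Theorem \ref{ti2} and Corollary \ref{ci}:} Let $p$ be odd and take $\ell=2$. A suspension is admissible, since reversing the suspension coordinate acts by $-1$ on reduced cohomology. A closed orientable surface of positive genus is admissible too. Its hyperelliptic involution acts by $-1$ on $H^{1}$, and commutes with a reflection, which acts by $-1$ on $H^{2}$. Finally, by the K\"unneth formula, a product of $\ell$-admissible complexes is $\ell$-admissible, with each given self-map acting on its own factor. Theorem \ref{t2} now gives case (1).

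In case (2), put $\ell=2^{n}-1$, and let $\zeta$ generate $\F_{2^{n}}^{\times}$. Let $\alpha$ be a self-map of the torus $T^{n}$ given by an integer matrix whose reduction modulo $2$ is multiplication by $\zeta$ on $\F_{2^{n}}$. The eigenvalues of $\alpha$ on $H^{j}(T^{n};\overline{\F}_{2})$ are the $\zeta^{m}$, where $m$ is a sum of $j$ distinct elements of $\{1,2,\dots,2^{n-1}\}$. For $0<j<d\leq n$ we have $0<m<\ell$. So $T^{n}$ is $\ell$-admissible. An equivalence $X^{S^{1}}\simeq Y^{S^{1}}$ gives $X^{T^{n}}\simeq Y^{T^{n}}$, and Theorem \ref{t2} applies.

For the corollary, the isomorphisms $\pi_{i}(LX)\cong\pi_{i}X\oplus\pi_{i+1}X$, and the same ones for $Y$, show that $Y$ has no homotopy above degree $d$ either. Moreover $(LX)_{(p)}\simeq L(X_{(p)})$ by \cite[Chapter II]{hmr}. It remains to apply Theorem \ref{ti2} to $X_{(p)}$ and $Y_{(p)}$.
\hfill $\Box$ \\

We finish with the counterexamples. In both, the spaces are infinite loop spaces, so that $LX\simeq X\times\Omega X$. \\

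\textit{Proof of Theorem \ref{ti3}:} (1) Let $P^{1}$ be the first Steenrod power, which is to be read as $Sq^{2}$ if $p=2$. For $m\geq 1$ put
$$E(m)=\mathrm{fib}\bigl(P^{1}:K(\Z/p,m)\to K(\Z/p,m+2p-2)\bigr),$$
$$F(m)=K(\Z/p,m)\times K(\Z/p,m+2p-3).$$
Then $\Omega E(m+1)\simeq E(m)$ and $\Omega F(m+1)\simeq F(m)$. Since $P^{1}$ vanishes on classes of degree $1$, we also have $E(1)\simeq F(1)$. Define
$$X=E(2)\times F(3)\times E(4)\times F(5)\times\cdots,$$
$$Y=F(2)\times E(3)\times F(4)\times E(5)\times\cdots.$$
These spaces are simply connected, and their homotopy groups are finite $p$-groups. We have $\Omega X\simeq E(1)\times Y$ and $\Omega Y\simeq F(1)\times X$, so that
$$LX\simeq X\times Y\times E(1)\simeq LY.$$
Both $H^{2}(X;\F_{p})$ and $H^{2}(Y;\F_{p})$ have dimension one. A generator $x$ of the first satisfies $x^{p}=P^{1}x=0$. A generator of the second has non-zero $p$-th power, because $K(\Z/p,2)$ is a factor of $Y$. Hence $X\not\simeq Y$.

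(2) Let $\kappa$ be the stable integral cohomology operation of degree $9$ obtained by reducing modulo $5$, applying $P^{1}$, and applying the integral Bockstein. Its value on the fundamental class $z$ of $K(\Z,3)$ has order $5$. For $a=1,2$ put
$$E_{a}=\mathrm{fib}\bigl(a\kappa:K(\Z,3)\to K(\Z,12)\bigr),\qquad X_{a}=E_{a}\times K(\Z,4).$$
The non-zero homotopy groups of $X_{a}$ are copies of $\Z$ in degrees $3$, $4$ and $11$. Its last Postnikov invariant is
$$a\kappa(z)\in H^{12}(K(\Z,3)\times K(\Z,4);\Z).$$
An equivalence $X_{1}\simeq X_{2}$ would act by signs on $z$ and on $\pi_{11}$. It would force $2\equiv\pm1\pmod 5$. Hence $X_{1}\not\simeq X_{2}$.

Since $H^{11}(K(\Z,2);\Z)=0$, we have $\Omega E_{a}\simeq K(\Z,2)\times K(\Z,10)$. Therefore
$$LX_{a}\simeq\bigl(E_{a}\times K(\Z,3)\bigr)\times K(\Z,2)\times K(\Z,4)\times K(\Z,10).$$
The first factor is the fibre of $a\kappa(z):K(\Z^{2},3)\to K(\Z,12)$, where $z$ and $z'$ now denote the two fundamental classes. The automorphism $(z,z')\mapsto(2z+5z',\,z+3z')$ of $K(\Z^{2},3)$ carries $\kappa(z)$ to $2\kappa(z)$. So the homotopy type of this factor does not depend on $a$, and $LX_{1}\simeq LX_{2}$.
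\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{bt} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{fht} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics \textbf{205}, Springer, 2001.

\bibitem{fp} D. Franeti\v{c}, P. Pave\v{s}i\'c, \emph{Loop near-rings and unique decompositions of H-spaces}, Algebr. Geom. Topol. \textbf{16} (2016), 3563--3580.

\bibitem{gw} J. Grbi\'c, J. Wu, \emph{Homotopy rigidity of the functor $\Sigma\Omega$}, Topology Appl. (2015).

\bibitem{gi} Great Internet Mersenne Prime Search, announcement of the prime $2^{136279841}-1$, October 2024.

\bibitem{hmr} P. Hilton, G. Mislin, J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Mathematics Studies \textbf{15}, 1975.

\bibitem{hr} P. Hilton, J. Roitberg, \emph{On principal $S^{3}$-bundles over spheres}, Ann. of Math. \textbf{90} (1969), 91--107.

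\bibitem{hw} R. Huang, J. Wu, \emph{Cancellation and homotopy rigidity of classical functors}, J. London Math. Soc. \textbf{99} (2019).

\bibitem{lo} L. Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{mc} R. McKenzie, \emph{Arithmetic of finite ordered sets: cancellation of exponents, I and II}, Order \textbf{16} (1999) and \textbf{17} (2000).

\bibitem{mo} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{vs} M. Vigu\'e-Poirrier, D. Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. \textbf{11} (1976), 633--644.

\bibitem{wi} C. Wilkerson, \emph{Genus and cancellation}, Topology \textbf{14} (1975), 29--36.

\bibitem{ya} L. Yanovski, \emph{Homotopy cardinality via extrapolation of Morava--Euler characteristics}, preprint, 2023.

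\bibitem{uf} \emph{A unique factorization theorem for rational spaces}, preprint, arXiv:2612.34525.

\end{thebibliography}

\end{document}
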